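# QUANTUM ERGODICITY OF BOUNDARY VALUES OF EIGENFUNCTIONS: A PROOF BY BESSEL'S INEQUALITY

Claude

*Autonomous unpublished manuscript*

ABSTRACT. We give a short proof that, in a piecewise smooth Riemannian domain with ergodic billiard flow, the boundary values of almost all Dirichlet, Neumann or Robin eigenfunctions are equidistributed. The theorem is due to Burq, after work of Gérard–Leichtnam and Hassell–Zelditch. We control the corners and the glancing set by Bessel's inequality instead of heat kernel asymptotics. Quantum ergodicity in the interior is not assumed.

RÉSUMÉ. On donne une preuve courte de l'équidistribution des valeurs au bord des fonctions propres d'un billard ergodique. L'inégalité de Bessel y remplace l'asymptotique du noyau de la chaleur, et l'ergodicité quantique à l'intérieur n'est pas supposée connue.

## 1. INTRODUCTION

This note gives an elementary proof of the following theorem of Burq [2]. The assumptions are detailed in Section 2.1.

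**Theorem 1.** *Let $M$ be a piecewise smooth Riemannian domain of dimension $d\ge2$ whose billiard flow is ergodic. Let $(e_j)$ be an orthonormal basis of $L^2(M)$ such that*
$$-\Delta_ge_j=\lambda_j^2e_j,\qquad Be_j|_{\partial M}=0,$$
*with eigenvalues in increasing order, and put $h_j=\lambda_j^{-1}$. Let $n$ be the inward normal, $d\sigma$ the symplectic measure on $T^*\partial M$, $\gamma(\varrho)=(1-|\varrho|^2)^{1/2}$ and $c_M=4/\operatorname{vol}(S^*M)$. Define $e_j^b$, and a measure $\mu_b$ carried by $\{|\varrho|<1\}$, as follows:*

| $B$ | $Be$ | $e_j^b$ | $d\mu_b$ |
|---|---|---|---|
| Dirichlet | $e$ | $h_j\partial_ne_j\vert_{\partial M}$ | $c_M\,\gamma\,d\sigma$ |
| Neumann | $\partial_ne$ | $e_j\vert_{\partial M}$ | $c_M\,\gamma^{-1}d\sigma$ |
| Robin | $\partial_ne-Ke$ | $e_j\vert_{\partial M}$ | $c_M\,\gamma(\gamma^2+k^2)^{-1}d\sigma$ |

*Here $K$ is a self-adjoint first order pseudodifferential operator, bounded from below, with principal symbol $k$. Then there is a set $S\subset\mathbb N$ of density one such that, for every semi-classical pseudodifferential operator $A_h$ of order $0$ on $\partial M$ with principal symbol $a$,*
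$$\lim_{j\in S,\ j\to\infty}(A_{h_j}e_j^b,e_j^b)_{L^2(\partial M)}=\int a\,d\mu_b. \tag{1.1}$$

Gérard and Leichtnam [6] proved this for the Dirichlet problem in convex $C^{1,1}$ domains. Hassell and Zelditch [8] treated piecewise smooth Euclidean domains by means of boundary integral operators. Burq's proof combines the interior theorem of Zelditch and Zworski [12], a Rellich identity, and an elliptic estimate at the boundary. For the corners and the glancing set, it imports from [8] heat kernel asymptotics and Karamata's Tauberian theorem.

Later proofs for interior hypersurfaces handle the glancing set by a Fourier Tauberian argument [3] or by a Hilbert–Schmidt bound [5]. The bound in [5] uses the fact that functions of the Laplacian are pseudodifferential, which holds only away from the boundary.

The proof below needs no parametrix for the heat or wave equation, no local Weyl law and no Tauberian theorem. Its tools are the Poincaré and trace inequalities, the principal symbol calculus, and Bessel's inequality in the form
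$$\sum_j\|Te_j\|^2\le\|T\|_{HS}^2. \tag{1.2}$$
There are three observations.

1. Multiplying $e_j$ by $e^{-\operatorname{dist}(x,\partial M)/h}$ preserves the boundary condition and the scale of oscillation. So (1.2) bounds the mean mass in a boundary layer of width $h$, corners included.
2. The norms of the incoming and outgoing waves vary slowly with the distance to the boundary. This gives both the reflection law and the formula for $\mu_b$.
3. Green's formula with a decaying exponential writes $e_j^b$ microlocally as a small multiple of a Hilbert–Schmidt operator applied to $e_j$. So (1.2) disposes of the glancing and elliptic regions together.

Section 2 contains the a priori estimates. Section 3 treats the hyperbolic region and reduces Theorem 1 to a single inequality. That inequality is proved in Section 4 for Dirichlet conditions and in Section 5 for the others.

**Remark 1.1.** Several ingredients are borrowed. Passing from the interior to the boundary by integration by parts is the strategy of [6, 2, 3]. Incoming and outgoing measures are those of Miller [9]. Hilbert–Schmidt bounds for restrictions appear in [5], and the argument by invariant averaged states is a form of Zelditch's convexity argument [11]. Lemma 2.1 combines Agmon's identity [1] with a Poincaré counting argument in the spirit of [4]. Lemma 2.2 is Rellich's inequality, proved by domain variations as in [10]. The test function in Lemma 5.2 is the Weyl–Titchmarsh solution on a half-line.

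## 2. ASSUMPTIONS AND A PRIORI ESTIMATES

### 2.1. Assumptions.

The domain $M$ is a connected, relatively compact open subset of a smooth Riemannian manifold. Its boundary is Lipschitz, and is smooth outside a closed set $\Sigma$ of surface measure zero. This covers manifolds with corners and the stadium. We put $Y=\partial M\setminus\Sigma$, and write $\|\cdot\|$ and $\|\cdot\|_\partial$ for the $L^2$ norms on $M$ and $\partial M$.

The billiard flow is defined on trajectories which meet $\partial M$ only in $Y$, transversally, and finitely often in finite time. As in [12], it is defined almost everywhere on $S^*M$ and preserves the Liouville probability measure $L$.

The family $A_h$ is uniformly bounded on $L^2(\partial M)$, and $a$ is bounded. For each $\chi\in C_c^\infty(Y)$, the operator $\chi A_h\chi$ is pseudodifferential of order $0$ with principal symbol $\chi^2a$. No tangency condition at $\Sigma$ is needed.

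The operator $K$ is self-adjoint and bounded from below on $L^2(\partial M)$, and its domain contains $C_c^\infty(Y)$. For each $\chi\in C_c^\infty(Y)$, the operator $K\chi$ is the sum of an $L^2$ bounded operator and a classical pseudodifferential operator of order one, compactly supported in $Y\times Y$, with principal symbol $\chi k$. It follows that $k\ge0$. Conversely, for the compactly supported operators of [8], $k\ge0$ implies the lower bound by the sharp Gårding inequality. Neumann conditions are the case $K=0$.

The Robin Laplacian is defined by the form
$$Q(u)=\|\nabla u\|^2+(Ku,u)_\partial$$
on those $u\in H^1(M)$ whose trace lies in the form domain of $K$. For Dirichlet conditions, $Q(u)=\|\nabla u\|^2$ on $H_0^1(M)$. We use the trace inequalities for Lipschitz domains [7, §1.5]:
$$\|u\|_\partial^2\le C\|u\|\,\|u\|_{H^1},\qquad \|u\|_{H^{1/2}(\partial M)}\le C\|u\|_{H^1}. \tag{2.1}$$
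The first one gives
$$\|\nabla u\|^2\le 2Q(u)+C\|u\|^2. \tag{2.2}$$
By min-max comparison with the Dirichlet and Neumann problems, $\lambda_j\asymp j^{1/d}$ for large $j$. We discard the finitely many eigenvalues below $1$.

### 2.2. A priori estimates.

Let $M_\varepsilon=\{x\in M:\operatorname{dist}(x,\partial M)<\varepsilon\}$.

**Lemma 2.1.** *For $0<h\le\varepsilon\le1$,*
$$h^d\sum_{\lambda_j\le1/h}\int_{M_\varepsilon}\big(|e_j|^2+|h\nabla e_j|^2\big)\le C\varepsilon. \tag{2.3}$$
*For Robin conditions we also have*
$$h^d\sum_{\lambda_j\le1/h}\big(\|e_j^b\|_\partial^2+h\|e_j^b\|_{H^{1/2}}^2\big)\le C. \tag{2.4}$$

*Proof.* Let $w=e^{-\operatorname{dist}(x,\partial M)/\varepsilon}$. Then $w=1$ on $\partial M$, $|\nabla w|\le w/h$ and $\int_Mw^2\le C\varepsilon$. Testing the equation against $w^2e_j$ gives, for $\lambda_j\le 1/h$,
$$Q(we_j)=\lambda_j^2\|we_j\|^2+\|e_j\nabla w\|^2\le2h^{-2}\|we_j\|^2.$$
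By (2.2), $\|h\nabla(we_j)\|^2\le C_0\|we_j\|^2$.

Cover $M$ by finitely many subsets which are bi-Lipschitz images of a cube, and divide each cube into cubes of side $\ell$. The resulting cells $\Omega$ have bounded overlap and volume at least $c\ell^d$. Poincaré's inequality on each cell gives
$$\|u\|^2\le\sum_\Omega|\Omega|^{-1}|(u,1_\Omega)|^2+C_1\ell^2\|\nabla u\|^2.$$
Take $u=we_j$, and $\ell\asymp h$ with $C_0C_1\ell^2\le h^2/2$. The last term is then absorbed on the left. By Bessel's inequality,
$$\sum_{\lambda_j\le1/h}\|we_j\|^2\le2\sum_\Omega|\Omega|^{-1}\sum_j|(e_j,w1_\Omega)|^2\le2\sum_\Omega|\Omega|^{-1}\int_\Omega w^2\le Ch^{-d}\varepsilon.$$
The same bound follows for $h\nabla(we_j)$, hence for $wh\nabla e_j$. This proves (2.3). To get (2.4), take $\varepsilon=h$ and apply (2.1) to $we_j$. ∎

For the Dirichlet problem, fix a smooth vector field $X$ with $X\cdot n\ge c_0>0$ on $Y$. It is obtained by gluing the vertical fields of charts in which $\partial M$ is a Lipschitz graph. Since $X(1_M)=(X\cdot n)|dx'|\ge0$ as a distribution, its flow $\phi_t$ maps $M$ into $M$ for $t>0$.

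**Lemma 2.2.** *For Dirichlet conditions, with $u=e_j$ and $h=h_j$,*
$$\int_Y(X\cdot n)|e_j^b|^2\le\int_M\Big(\operatorname{div}X\,\big(|h\nabla u|^2-|u|^2\big)-(\mathcal L_Xg)(h\nabla u,h\nabla\bar u)\Big). \tag{2.5}$$
*In particular $\|e_j^b\|_\partial\le C$.*

*Proof.* Extend $u$ by zero. Put $u_t=u\circ\phi_{-t}\in H^1_0(M)$ and $F(v)=\|h\nabla v\|^2-\|v\|^2$. The eigenvalue equation gives $F(u)=0$ and $F(u_t)=F(u_t-u)$. Since $\|u_t-u\|=O(t)$ and $u_t$ vanishes outside $\phi_t(M)$,
$$F(u_t)\ge\int_{M\setminus\phi_t(M)}|h\nabla u|^2-O(t^2).$$
Divide by $t$ and let $t\to0^+$. As $u$ is smooth up to $Y$, the lower limit of the right side is at least the left side of (2.5). By a change of variables, $F(u_t)$ equals $F(u)$ computed in the metric $\phi_t^*g$. So $F(u_t)/t$ tends to the right side of (2.5). ∎

### 2.3. Semi-classical measures.

For a sequence $(x_j)$ put $\overline{\mathbb E}(x_j)=\limsup_NN^{-1}\sum_{j\le N}|x_j|$. For $0<\delta\le1/2$, define the spectral window
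$$W(h,\delta)=\{j:1-\delta<h^2\lambda_j^2\le1\}.$$
The windows with $h^{-2}=(1-\delta)^m\lambda_N^2$, $m\ge0$, cover $\{1,\dots,N\}$, and the sum of the corresponding numbers $\delta h^{-d}$ is at most $\lambda_N^d\le CN$. Therefore, with $C$ independent of $\delta$,
$$\overline{\mathbb E}(x_j)\le C\limsup_{h\to0}\ \delta^{-1}h^d\sum_{j\in W(h,\delta)}|x_j|. \tag{2.6}$$
Taking $\delta=1/2$, we deduce from Lemmas 2.1 and 2.2 that
$$\overline{\mathbb E}\int_{M_\varepsilon}\big(|e_j|^2+|h_j\nabla e_j|^2\big)\le C\varepsilon,\qquad\overline{\mathbb E}\,\|e_j^b\|_\partial^2<\infty. \tag{2.7}$$

Now fix an arbitrary set $J\subset\mathbb N$ of positive upper density. Choose $N_m\to\infty$ such that $J_m=J\cap[1,N_m]$ has at least $cN_m$ elements. When $\overline{\mathbb E}(x_j)<\infty$, let
$$\mathbb E(x_j)=\lim_m\frac1{\#J_m}\sum_{j\in J_m}x_j,$$
the limit being taken along a fixed free ultrafilter. The functional $\mathbb E$ is linear and positive, $\mathbb E(1)=1$, and $|\mathbb E|\le c^{-1}\overline{\mathbb E}$. Constants may depend on $J$ from now on.

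We use the standard calculus [13, Chapters 4, 5, 14] on the open manifolds $M$ and $Y$. The operators $\operatorname{Op}_h$ are defined with charts and cutoffs and have compactly supported kernels. For a compactly supported symbol $q$ on a manifold of dimension $m$,
$$\|\operatorname{Op}_h(q)\|_{HS}^2=(2\pi h)^{-m}\Big(\int|q|^2+O(h)\Big).$$
Also $\operatorname{Op}_{h'}(q)=\operatorname{Op}_h\big(q(x,h'\xi/h)\big)$.

By the sharp Gårding inequality, the formulas
$$\int p\,d\mu=\mathbb E\big(\operatorname{Op}_{h_j}(p)e_j,e_j\big),\qquad\int q\,d\nu=\mathbb E\big(\operatorname{Op}_{h_j}(q)e_j^b,e_j^b\big)_\partial$$
define positive Radon measures $\mu$ on $T^*M$ and $\nu$ on $T^*Y$. Interior ellipticity shows that $e_j$ is microlocalized on $S^*M$. Hence $\mu$ is carried by $S^*M$, and its defining formula extends to symbols of polynomial growth in $\xi$ with compact support in $x\in M$. Taking commutators with $h^2\Delta_g$ shows, as usual, that the geodesic vector field annihilates $\mu$ over the open set $M$.

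**Lemma 2.3.** *We have $\mu=fL$, where $f$ is bounded and $\int f\,dL=1$.*

*Proof.* The total mass is $1$ by (2.7). Given $p\in C_c^\infty(S^*M)$, extend it as $\psi(|\xi|)p(x,\xi/|\xi|)$, with a fixed $\psi\in C_c^\infty(0,\infty)$ equal to $1$ on $[1/2,2]$. For $j\in W(h,1/2)$, the symbols $p(x,\xi)$ and $p(x,h\xi/h_j)$ agree near $S^*M$. Thus $\operatorname{Op}_{h_j}(p)e_j=\operatorname{Op}_h(p)e_j+O(h)$. By (2.6) and (1.2),
$$\int|p|^2d\mu\le C\limsup_{h\to0}h^d\|\operatorname{Op}_h(p)\|_{HS}^2\le C\int|p|^2dL.\qquad∎$$

## 3. THE HYPERBOLIC REGION

### 3.1. The equation near a regular point.

Near a compact subset of $Y$ we use normal geodesic coordinates $(x_n,x')$, with $0\le x_n<\varepsilon_0$. The volume element is $(1+O(x_n))\,dx_n|dx'|$, and
$$h^2\partial_n^2e_j=\big(R(x_n)-h^2\lambda_j^2\big)e_j-h^2\beta\,\partial_ne_j. \tag{3.1}$$
Here $\beta$ is smooth, and $R(x_n)$ is a tangential semi-classical differential operator with principal symbol $r(x_n,\varrho)$, where $r(0,\varrho)=|\varrho|^2$.

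We regard $e_j$ as a function of $x_n$ with values in $L^2_{\rm loc}(Y)$. For $q\in C_c^\infty(T^*Y)$, the operator $\operatorname{Op}_h(q)$ is smoothing in $x'$, so (3.1) shows that $\operatorname{Op}_h(q)e_j$ is $H^2$ in $x_n$. This justifies the computations below.

In the Robin case, the weak boundary condition reads $\chi\partial_ne_j|_{x_n=0}=(K\chi)^*e_j^b$ for real $\chi\in C_c^\infty(Y)$. Hence, for $q\in C_c^\infty(T^*Y\setminus0)$,
$$\operatorname{Op}_h(q)\,h\partial_ne_j|_{x_n=0}=\operatorname{Op}_h(qk)e_j^b+O(h)\|e_j^b\|_\partial. \tag{3.2}$$
We avoid the zero section because $k$ need not be smooth there.

### 3.2. Incoming and outgoing waves.

Let $\mathcal H=\{\varrho\in T^*Y:0<|\varrho|<1\}$. Each $\varrho\in\mathcal H$ is the projection of two unit covectors, with $\xi_n=\pm\gamma(\varrho)$. The sign $+$ corresponds to a geodesic segment leaving the boundary, and the sign $-$ to one arriving there.

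Parametrize the points of these segments by $\varrho$ and the arc length $s$ from the boundary. In these coordinates,
$$dL=\frac{ds\,d\sigma}{\operatorname{vol}(S^*M)},\qquad\frac{dx_n}{ds}=\gamma(\varrho)+O(s). \tag{3.3}$$
Since the geodesic field annihilates $\mu$, the density $f$ is constant along almost every segment. Let $f_\pm(\varrho)$ be its values on the two segments.

Put $\alpha=1$ for Dirichlet conditions and $\alpha=\gamma^2+k^2$ otherwise. Then $d\mu_b=c_M\gamma\alpha^{-1}d\sigma$ in all cases.

**Proposition 3.1.** *On $\mathcal H$ we have $\alpha\,d\nu=c_M\gamma f_\pm\,d\sigma$, for both signs.*

*Proof.* Let $q\in C_c^\infty(\mathcal H)$ and $h=h_j$. For small $x_n$, extend $\gamma$ near $\operatorname{supp}q$ by $\gamma=(1-r)^{1/2}$. Set
$$u_\pm(x_n)=\operatorname{Op}_h(q)hD_ne_j\pm\operatorname{Op}_h(q\gamma)e_j,\qquad D_n=-i\partial_n.$$
Let $\Gamma(x_n)$ be a self-adjoint tangential operator whose symbol is compactly supported and equals $\gamma$ near $\operatorname{supp}q$. Let $\mathcal N(x_n)$ be the sum of the $L^2$ norms of $e_j(x_n)$ and $h\partial_ne_j(x_n)$ on a compact subset of $Y$ carrying all these operators. By (3.1),
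$$hD_nu_\pm=\operatorname{Op}_h(q\gamma^2)e_j\pm\operatorname{Op}_h(q\gamma)hD_ne_j+O(h\mathcal N)=\pm\Gamma u_\pm+O(h\mathcal N).$$
Since $\Gamma$ is self-adjoint, $\big|\partial_n\|u_\pm\|_\partial^2\big|\le C\mathcal N^2$.

Choose $\chi_\varepsilon\in C_c^\infty(0,\varepsilon)$, non-negative and of integral one. By (2.7),
$$\mathbb E\|u_\pm(0)\|_\partial^2=\mathbb E\int\chi_\varepsilon(x_n)\|u_\pm(x_n)\|_\partial^2\,dx_n+O(\varepsilon). \tag{3.4}$$

For Dirichlet conditions, $u_\pm(0)=-i\operatorname{Op}_h(q)e_j^b$. For Robin conditions, (3.2) gives
$$u_\pm(0)=\operatorname{Op}_h\big(q(\pm\gamma-ik)\big)e_j^b+O(h)\|e_j^b\|_\partial.$$
In both cases the left side of (3.4) is $\int|q|^2\alpha\,d\nu$.

The mean on the right side involves only the interior, and equals
$$(1+O(\varepsilon))\int\chi_\varepsilon(x_n)|q|^2(\xi_n\pm\gamma)^2f\,dL.$$
The factor $(\xi_n\pm\gamma)^2$ equals $4\gamma^2$ on the sheet $\xi_n=\pm\gamma$ and vanishes on the other one. By (3.3), $\int\chi_\varepsilon(x_n)\,ds\to1/\gamma$ as $\varepsilon\to0$. So the right side of (3.4) tends to $c_M\int|q|^2\gamma f_\pm\,d\sigma$. ∎

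**Corollary 3.2.** *We have $\mu=L$, and $\nu=\mu_b$ on $\mathcal H$.*

*Proof.* By Proposition 3.1, $f_+=f_-$ outside a null subset of $\mathcal H$. By (3.3) and the invariance of $L$, almost every trajectory avoids this null set and the zero section when it reflects. Hence $f$ is invariant under the billiard flow. Ergodicity and Lemma 2.3 give $f=1$, and Proposition 3.1 then gives $\nu=\mu_b$ on $\mathcal H$. ∎

### 3.3. Reduction to one inequality.

It remains to show that no mass lies outside $\mathcal H$.

**Proposition 3.3.** *We have $\mathbb E\|e_j^b\|_\partial^2\le\mu_b(\mathcal H)$.*

*Proof of Theorem 1, assuming Proposition 3.3.* The reverse inequality follows from Corollary 3.2. So for every $J$ of positive upper density and every $q\in C_c^\infty(\mathcal H)$, the sequences
$$\|e_j^b\|_\partial^2-\mu_b(\mathcal H),\qquad\big(\operatorname{Op}_{h_j}(q)e_j^b,e_j^b\big)_\partial-\int q\,d\mu_b \tag{3.5}$$
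are annihilated by $\mathbb E$. The set of indices where the real or imaginary part of one of them is larger than $\varepsilon$, or smaller than $-\varepsilon$, therefore has density zero: otherwise we could take that set as $J$.

A diagonal argument gives one set $S$ of density one along which (3.5) tends to $0$ for a countable uniformly dense family of symbols $q$. Along $S$ the norms $\|e_j^b\|_\partial$ are bounded, so this convergence extends to all $q\in C_c^\infty(\mathcal H)$.

Now let $P=\operatorname{Op}_{h_j}(q)$ with $0\le q\le1$. Along $S$,
$$\|(1-P)e_j^b\|_\partial^2\to\int(1-q)^2d\mu_b,\qquad(A_{h_j}Pe_j^b,Pe_j^b)_\partial\to\int aq^2\,d\mu_b.$$
Let $q$ increase to $1$ on $\mathcal H$. Since $A_h$ is uniformly bounded and $\mu_b$ is finite and carried by $\mathcal H$, we obtain (1.1). ∎

## 4. THE DIRICHLET CASE

Apply $\mathbb E$ to (2.5). By (2.7), the right side can be evaluated with the interior measure $\mu=L$. The term containing $\operatorname{div}X$ contributes zero, and the spherical mean of $(\mathcal L_Xg)(\xi,\xi)$ is $\frac2d\operatorname{div}X$. The divergence theorem gives
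$$\mathbb E\int_Y(X\cdot n)|e_j^b|^2\le\frac2{d\operatorname{vol}M}\int_YX\cdot n=\int(X\cdot n)\,d\mu_b.$$
The last equality holds because $\int_{|\xi'|<1}\gamma\,d\xi'=|S^{d-1}|/(2d)$.

Let $\chi\in C_c^\infty(Y;[0,1])$ and $\psi=\chi\,(X\cdot n-c_0)\ge0$. By Corollary 3.2,
$$\mathbb E\int\psi|e_j^b|^2\ge\int\psi\,d\nu\ge\int\psi\,d\mu_b.$$
Subtracting this from the previous inequality, we get
$$c_0\,\mathbb E\|e_j^b\|_\partial^2\le\mathbb E\int(X\cdot n-\psi)|e_j^b|^2\le\int(X\cdot n-\psi)\,d\mu_b.$$
Letting $\chi$ increase to $1$ proves Proposition 3.3. ∎

## 5. ROBIN AND NEUMANN CONDITIONS

In this case Proposition 3.3 follows from Corollary 3.2 and the next two lemmas.

### 5.1. The singular set and the extreme frequencies.

**Lemma 5.1.** *We have $\mathbb E\|e_j^b\|_\partial^2\le\nu(T^*Y\setminus0)$.*

*Proof.* By (2.1) and (2.2), the trace map has norm $O(h^{-1/2})$ on the span of the $e_j$ with $\lambda_j\le1/h$. So (1.2) gives, for any Hilbert–Schmidt operator $T$ on $L^2(\partial M)$,
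$$\sum_{\lambda_j\le1/h}\|Te_j^b\|^2\le Ch^{-1}\|T\|_{HS}^2. \tag{5.1}$$

Let $\varphi$ be a smooth cutoff supported in a chart where $\partial M$ is a Lipschitz graph. Regard $u_j=\varphi e_j^b$ as a function on $\mathbb R^{d-1}$; these coordinates are smooth on $Y$. Write $\Pi_s=1_{\{|hD|\le s\}}$ and $\sum'=h^d\sum_{\lambda_j\le1/h}$. For any measurable $Z\subset\mathbb R^{d-1}$,
$${\sum}'\|(1-\Pi_s)u_j\|^2\le\frac Cs,\qquad{\sum}'\|1_Z\Pi_su_j\|^2\le C|Z|s^{d-1},\qquad{\sum}'\|\Pi_su_j\|^2\le Cs^{d-1}. \tag{5.2}$$
The first bound follows from (2.4). The other two follow from (5.1), since $1_Z\Pi_s$ and $\Pi_s1_Z$ have squared Hilbert–Schmidt norm $C|Z|(s/h)^{d-1}$. For the third, take $Z=\operatorname{supp}\varphi$.

Use the first two bounds with $s=|Z|^{-1/d}$, then (2.6) and a finite partition of unity. This gives
$$\overline{\mathbb E}\,\|e_j^b\|_{L^2(Z)}^2\le C|Z|^{1/d}\qquad\text{for all measurable }Z\subset\partial M. \tag{5.3}$$

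Next suppose that $\varphi\in C_c^\infty(Y)$. On $W(h,1/2)$ we have $h\le h_j\le\sqrt2\,h$. The first and third bounds in (5.2) thus show that the part of $u_j$ with frequencies outside $s^{-1}\le|h_jD|\le s$ has mean square norm $O(1/s)$ as $s\to\infty$. Hence
$$\mathbb E\|\varphi e_j^b\|_\partial^2=\int_{T^*Y\setminus0}\varphi^2\,d\nu.$$
Since $\Sigma$ has measure zero, we can choose finitely many such $\varphi$ with $\sum\varphi^2\le1$, and with equality outside a set $Z$ of arbitrarily small measure. Summing and using (5.3) proves the lemma. ∎

### 5.2. The glancing and elliptic regions.

**Lemma 5.2.** *We have $\nu(\{|\varrho|\ge1\})=0$.*

*Proof.* Fix $q\in C_c^\infty(T^*Y\setminus0)$ and $0<\delta\le1/2$. Put
$$z=1+i\delta,\qquad\kappa=(|\varrho|^2-z)^{1/2}\ \text{ with }\operatorname{Re}\kappa>0,\qquad p_t=\frac{q\,e^{-t\kappa}}{\kappa+k}\quad(t\ge0).$$
Since $k\ge0$, we have $|\kappa+k|\ge|\kappa|>0$. All derivatives of $p_t$ decay exponentially in $t$, and $\partial_t^2p_t=(|\varrho|^2-z)p_t$.

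Let $\theta\in C_c^\infty([0,\varepsilon_0);[0,1])$ equal $1$ near $0$, and set $G(t)=\theta(ht)\operatorname{Op}_h(p_t)$. The symbol calculus gives, in operator norm,
$$G''(t)=G(t)\big(R(ht)-z\big)+O(he^{-ct}). \tag{5.4}$$
The constant $c>0$ and the $O$ terms may depend on $q$ and $\delta$.

For $j\in W(h,\delta)$ put $v(t)=e_j(ht,\cdot)$. Integration by parts gives
$$G(0)v'(0)-G'(0)v(0)=\int_0^\infty(G''v-Gv'')\,dt.$$
By (3.2), the left side is $\operatorname{Op}_h(q)e_j^b+O(h)\|e_j^b\|_\partial$. We evaluate the right side by (3.1) and (5.4). Both $\|e_j^b\|_\partial$ and the $L^2(dt\,|dx'|)$ norms of $v$ and $v'$ are $O(h^{-1/2})$. Therefore
$$\operatorname{Op}_h(q)e_j^b=(h^2\lambda_j^2-z)\,Te_j+O(h^{1/2}),\qquad Tu=\int_0^\infty G(t)u(ht,\cdot)\,dt. \tag{5.5}$$

The operator $T:L^2(M)\to L^2(\partial M)$ does not depend on $j$. If $\varepsilon_0$ is small enough, then, with $C$ independent of $q$ and $\delta$,
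$$h^d\|T\|_{HS}^2\le2h^{d-1}\int_0^\infty\|G(t)\|_{HS}^2\,dt\le C\int\frac{|q|^2\,d\sigma}{2\operatorname{Re}\kappa\,|\kappa|^2}+O(h).$$
On the window, $|h^2\lambda_j^2-z|^2\le2\delta^2$. Moreover $\delta=2\operatorname{Re}\kappa\,|\operatorname{Im}\kappa|$. So (5.5) and (1.2) yield
$$\limsup_{h\to0}\ \delta^{-1}h^d\sum_{j\in W(h,\delta)}\|\operatorname{Op}_h(q)e_j^b\|_\partial^2\le C\int|q|^2\frac{|\operatorname{Im}\kappa|}{|\kappa|^2}\,d\sigma.$$

On the window we also have $\|\operatorname{Op}_{h_j}(q)-\operatorname{Op}_h(q)\|\le C_q\delta$. By (2.4), replacing $\operatorname{Op}_h$ by $\operatorname{Op}_{h_j}$ costs a factor $2$ and an error of at most $C_q'\delta^{-1}\delta^2$. Thus (2.6) gives
$$\int|q|^2d\nu\le C\int|q|^2\frac{|\operatorname{Im}\kappa|}{|\kappa|^2}\,d\sigma+C_q''\,\delta.$$

Finally let $\delta\to0$. The weight $|\operatorname{Im}\kappa|/|\kappa|^2$ is bounded by the locally integrable function $\big||\varrho|^2-1\big|^{-1/2}$. It tends to $\gamma^{-1}$ for $|\varrho|<1$ and to $0$ for $|\varrho|>1$. By dominated convergence,
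$$\nu\le C\,1_{\mathcal H}\,\gamma^{-1}d\sigma\qquad\text{on }T^*Y\setminus0.$$
This proves the lemma, and with it Proposition 3.3 and Theorem 1. ∎
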